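\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\renewcommand{\P}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\dist}{\operatorname{dist}}

\title{Gumbel laws and exceedance clusters\\ for Markov chains on an orthant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the extremal behaviour of geometrically recurrent reflecting random walks on an orthant of any dimension, under a local communication condition. Nothing is assumed about the stationary tail or the duration of clusters. The stationary law and the cycle maximum both satisfy a ratio limit theorem, maxima follow a discretized Gumbel law, and every limit of the exceedance point processes is a cluster Poisson process built from a tail chain. This covers all stable generalized Jackson networks with phase-type distributions. An example shows that the extremal index need not exist.
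\end{abstract}

\section{Introduction}

Congestion in a network comes in episodes, and a high threshold is usually crossed several times during each one. The height of an episode depends on how all the queues interact, including those that stay nearly empty. For a Markov chain with many coordinates, what does the transition kernel alone imply about its extremes?

The standard description of clusters for a Markov chain uses the tail chain \cite{Smith,Perfekt94,Perfekt97,JS}, or more generally the tail process \cite{BS}. This theory has two inputs. One is regularity of the marginal tail. The other is an anticlustering condition, which forbids late returns to a high level. Drift conditions matched to the tail index can supply the second input once the first is known \cite{MW,KSW}.

Regeneration leads to the same requirements. Rootz\'en \cite{Rootzen} reduces the extremes of a regenerative process to those of one cycle. Resnick and Zeber \cite{RZ} describe the cycle by a tail chain and obtain a cluster Poisson limit. They assume a regularly varying entrance law and conditions of anticlustering type, and they suggest that other marginal distributions can be handled as well. For an integer-valued process, the appropriate regularity is convergence of the ratio of successive tail probabilities \cite{Anderson}. For single queues the required tail estimates are available, and they give the Gumbel approximations used in practice \cite{Iglehart,BW,Asmussen}.

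Much less is known for networks, that is, for random walks on $\Z_+^d$ whose step distribution changes near each face. Sharp stationary asymptotics have been found for $d=2$, where several regimes occur \cite{BM,KM}; see the survey \cite{Miyazawa11}. In higher dimensions, sharp results rely on extra structure such as a product form or a recurrent twisted chain \cite{GK,McDonald}. The general theory is logarithmic \cite{DE,IR05}, even for generalized Jackson networks \cite{Miyazawa17,Puhalskii}. A logarithmic estimate locates the maximum of $n$ observations to within $o(\log n)$ and says nothing about its fluctuations.

We derive both inputs from the kernel, in every dimension and with no exceptional parameter values. Let $f$ be the total length, or the largest length, of a group of queues. Under the conditions of Section~\ref{sec:class}, the stationary law $\pi$ satisfies
\[
 \frac{\pi[f=u+1]}{\pi[f=u]}\longrightarrow e^{-\alpha}
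\]
for some $\alpha\in(0,\infty)$ (Theorem~\ref{thm:tail}). Anticlustering holds automatically, because the chain satisfies a Poincar\'e inequality. Our main result, Theorem~\ref{thm:main}, states that the maximum of $n$ observations is asymptotically distributed as $\lfloor b_n+\Gamma/\alpha\rfloor$, with $\Gamma$ standard Gumbel, and identifies all limits of the exceedance point processes. The Gumbel approximation holds along the full sequence. The cluster law may depend on a subsequence, and Section~\ref{sec:example} shows that this cannot be avoided.

The proof does not compute the subexponential factor in the tail. We show instead that $-\log\pi$ is semiconcave along each face, so that its logarithmic asymptotics can be differentiated. The idea of getting ratio limits from large deviations is due to Ignatiouk-Robert \cite{IR08,IR10}, who used it for Green functions on half-spaces, building on Foley and McDonald \cite{FM}. Our semiconcavity bound is an analogue of Kesten's inequality for self-avoiding walks \cite{Kesten}. The logarithmic asymptotics themselves (Proposition~\ref{prop:V}) are a stationary counterpart of results in \cite{DE,IR05}. We claim no novelty for them, and prove them in Section~\ref{sec:V} to cover our setting. The method identifies $\alpha$ through a variational problem and gives no closed formula for $\alpha$ or $b_n$.

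\subsection{Notation and conventions}

\begin{tabular}{ll}
$|x|$, $\be_i$ & the $\ell^1$ norm and the unit vectors of $\R^d$.\\
$x\wedge L$, $\lfloor x\rfloor$ & coordinatewise truncation and integer part.\\
$\epsilon_x$ & the unit mass at $x$.\\
$\nu_\alpha$ & the measure on $\Z$ with $\nu_\alpha\{i\}=(1-e^{-\alpha})e^{-\alpha i}$.\\
$\mathrm{PRM}(\mu)$ & a Poisson random measure with mean measure $\mu$.\\
$\Rightarrow$ & weak convergence; point measures carry the vague topology \cite{Resnick}.
\end{tabular}

\medskip\noindent
Levels $u$ are integers. The constants $c,C\in(0,\infty)$ may change from line to line. A subscript on $\P$ or $\E$ gives the initial state or law. Under $\P_\pi$ the chain is stationary and indexed by $\Z$.

\section{Stationary tails and tail chain approximation}

\subsection{The class of chains}\label{sec:class}

Let $\Sigma$ be a finite set of \emph{phases}, and let $\bX=(X_j)$ be a Markov chain with kernel $K$ on a set $\St\subset\Z_+^d\times\Sigma$. For $z=(x,\sigma)$ write $z+v=(x+v,\sigma)$. In expressions such as $z_i$, $|z|$ and $z/s$, the state $z$ stands for $x$. Put $\dist(z,z')=|x-x'|+\ind\{\sigma\ne\sigma'\}$. We assume three conditions throughout.

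\begin{itemize}
\item[(H)] \emph{Homogeneity.} There is an integer $L\ge1$ such that every jump $w$ of the first component has $|w|\le L$. Whether $(x,\sigma)$ belongs to $\St$, and the joint law of the jump and the next phase from $(x,\sigma)$, depend only on $(x\wedge L,\sigma)$.
\item[(C)] \emph{Communication.} There is $C_0$ such that for all $z,z'\in\St$ we have $K^n(z,z')>0$ for some $n\le C_0\dist(z,z')$.
\item[(G)] \emph{Geometric recurrence.} The return time $\tau$ to some state $o$ satisfies $\P_o[\tau>n]\le Ce^{-\gamma n}$ with $\gamma>0$.
\end{itemize}

Conditions (H) and (C) are the usual framework for large deviations of queueing networks \cite{DE,IR05}, with phases added. The step distributions on different faces need not be related in any way.

Let $\pi$ be the stationary law and $U=-\log\pi$. By (H), $K$ takes finitely many values. Hence the probability in (C) is at least $e^{-\kappa\dist(z,z')}$ for some $\kappa$. Since $\pi(z')\ge\pi(z)K^n(z,z')$,
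\begin{equation}\label{eq:lip}
 |U(z)-U(z')|\le\kappa\dist(z,z').
\end{equation}
Reaching $z$ from $o$ takes at least $(|z|-|o|)/L$ steps, so by (G),
\begin{equation}\label{eq:cycle}
 \pi(z)=\pi(o)\sum_{r\ge0}\P_o[X_r=z,\ r<\tau]\le Ce^{-\gamma|z|/L}.
\end{equation}

Let $\cone$ be the union of the faces $\{y\in\R_+^d:y_i=0\text{ for }i\notin\Lambda\}$, over those $\Lambda$ for which some $z\in\St$ has $z_i\ge L$ for all $i\in\Lambda$. Every state lies within $dL$ of $\cone$. By (H), every $y\in\cone$ lies within $dL$ of some state, which we denote by $\langle y\rangle$.

\begin{prop}\label{prop:V}
There is a positively homogeneous, $\kappa$-Lipschitz function $V$ on $\cone$, with $V(y)\ge\gamma|y|/L$, such that $U(z_n)/s_n\to V(y)$ whenever $z_n\in\St$, $s_n\to\infty$ and $z_n/s_n\to y$.
\end{prop}

The proof is in Section~\ref{sec:V}.

\subsection{Local ratios}

The next lemma uses only translation invariance of the kernel in one direction. The other coordinates may be on the boundary, near it or far from it.

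\begin{lem}\label{lem:semi}
Let $v\in\Z^d\setminus\{0\}$ and $h(z)=\min\{z_i:v_i\ne0\}$. There is $C_v$ such that for all $z\in\St$ with $h(z)\ge C_v$,
\[
 U(z+v)-2U(z)+U(z-v)\le C_v/h(z).
\]
\end{lem}

\begin{proof}
Put $r=\lceil C_0|v|\rceil$, $\hat K=(r+1)^{-1}\sum_{n=0}^rK^n$ and $\delta=e^{-\kappa|v|}/(r+1)$. Then $\pi\hat K=\pi$, and $\hat K(z,z\pm v)\ge\delta$ whenever both states are in $\St$. Let $\ell=(r+1)L+|v|$ and $D_k=\{z\in\St:h(z)\ge k\ell\}$. If $z\in D_1$, then by (H) translation by $-v$ is a probability-preserving bijection from the paths of at most $r$ steps ending at $z$ to those ending at $z-v$. Thus
\begin{equation}\label{eq:shift}
 \hat K(w-v,z-v)=\hat K(w,z),\qquad z\in D_1 .
\end{equation}

Define $\mu_0=\pi$, and $\mu_{k+1}(z)=\mu_k(z)-\delta\mu_k(z-v)$ for $z\in D_{k+1}$. We claim that
\[
 \mu_k\ge0\ \text{ on }D_k,\qquad \mu_k\hat K=\mu_k\ \text{ on }D_{k+1}.
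\]
Here $\mu_k\hat K(z)$ involves only values on $D_k$ when $z\in D_{k+1}$. The claim holds for $k=0$. If it holds for $k$, then for $z\in D_{k+1}$,
\[
 \mu_k(z)=\sum_w\mu_k(w)\hat K(w,z)\ge\delta\mu_k(z-v),
\]
so $\mu_{k+1}(z)\ge0$. For $z\in D_{k+2}$, \eqref{eq:shift} gives
$\mu_{k+1}\hat K(z)=\mu_k\hat K(z)-\delta\mu_k\hat K(z-v)=\mu_{k+1}(z)$. This proves the claim.

Now let $m\ge2$ and $z\in D_m$. For $0\le j\le m$ put
\[
 p_j=\delta^j\pi(z-jv),\qquad \omega_j=\binom mj\delta^j\mu_{m-j}(z-jv)\ge0 .
\]
As in the Hausdorff moment problem, $\omega_j$ is the image of $\binom mjt^j(1-t)^{m-j}$ under the linear map sending $t^i$ to $p_i$. The moments of the binomial distribution therefore give
\[
 \sum_j\omega_j=p_0,\qquad \sum_jj\omega_j=mp_1,\qquad \sum_jj^2\omega_j=m(m-1)p_2+mp_1 .
\]
By Cauchy--Schwarz, $p_1^2\le p_0(p_2+p_1/m)$. Also $p_1\le\delta^{-2}p_2$, because $\pi(z-2v)\ge\delta\pi(z-v)$. Hence
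\[
 U(z)-2U(z-v)+U(z-2v)=\log\frac{p_1^2}{p_0p_2}\le\frac1{\delta^2m}.
\]
If $h(z)\ge3\ell$, apply this at $z+v$ with $m=\lfloor h(z+v)/\ell\rfloor$, which is at least $2$ and at least $h(z)/(3\ell)$.
\end{proof}

\begin{prop}\label{prop:ratio}
Let $z_n\in\St$, $s_n\to\infty$ and $z_n/s_n\to y$. Let $v\in\Z^d$ satisfy $v_i=0$ whenever $y_i=0$. Then every limit point $\Delta$ of $U(z_n+v)-U(z_n)$ satisfies
\[
 \limsup_{t\downarrow0}\frac{V(y+tv)-V(y)}t\ \le\ \Delta\ \le\ \liminf_{t\downarrow0}\frac{V(y)-V(y-tv)}t .
\]
\end{prop}

\begin{proof}
We may assume $v\ne0$. Let $\Delta_j=U(z_n+(j+1)v)-U(z_n+jv)$ and $k=\lfloor ts_n\rfloor$. For small $t>0$ and large $n$, the states $z_n+jv$ with $|j|\le k+1$ belong to $\St$ and have $h\ge cs_n$, where $c$ does not depend on $t$. Lemma~\ref{lem:semi} gives $\Delta_j-\Delta_{j-1}\le C/s_n$. So $\Delta_j\le\Delta_0+Ct$ and $\Delta_{-j}\ge\Delta_0-Ct$ for $0\le j\le k$. Averaging,
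\[
 \frac{U(z_n+kv)-U(z_n)}k-Ct\le\Delta_0\le\frac{U(z_n)-U(z_n-kv)}k+Ct .
\]
Let $n\to\infty$ using Proposition~\ref{prop:V}, and then let $t\downarrow0$.
\end{proof}

In particular $\pi(z_n+v)/\pi(z_n)$ converges for almost every direction $y$ in each face, since $V$ is Lipschitz. Extremes occur in special directions, and there we obtain differentiability from minimality.

\subsection{Tail chain approximation}

Fix a nonempty set $I\subset\{1,\dots,d\}$, and let
\begin{equation}\label{eq:f}
 f(z)=\sum_{i\in I}z_i\qquad\text{or}\qquad f(z)=\max_{i\in I}z_i .
\end{equation}
Assume that $f$ is unbounded on $\St$. Write $a_u=\pi[f=u]$ and $\bar a_u=\pi[f\ge u]$. Define
\begin{equation}\label{eq:alpha}
 \alpha=\min\{V(y):y\in\cone,\ f(y)=1\}\in(0,\infty),
\end{equation}
and let $\mathcal M$ be the compact set of minimizers. By homogeneity, $V\ge\alpha f$ on $\cone$.

The tail chain must remember which coordinates are small and which are close to the level $f$. Embed $\St$ in $(\Z_+\cup\{\infty\})^{d+|I|}\times\Sigma$ by recording $z$ together with the \emph{gaps} $f(z)-z_i$, $i\in I$. Let $\bar\St$ be the closure, which is compact. A jump $w$ changes $f$ by $\sum_{i\in I}w_i$ in the first case of \eqref{eq:f}, and by $\max_{i\in I}\{w_i-(f(z)-z_i)\}$ in the second. So for a given jump and next phase, the new state and the increment of $f$ extend continuously to $\bar\St$. By (H), the law of the jump and next phase is locally constant.

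We thus obtain a Markov chain $(Y_j,T_j)_{j\ge0}$ on $\bar\St\times\Z$ with $T_0=0$, whose finite-dimensional laws depend continuously on $Y_0$. For $Y_0\in\St$ it is $(X_j,f(X_j)-f(X_0))$. When $f(Y_0)=\infty$ we call it the \emph{tail chain}. The process $e^{T_j}$ is a modulated version of the multiplicative random walk in \cite{RZ}. Finally, let $\eta_u=\pi[\,\cdot\mid f=u]$, viewed as a law on $\bar\St$.

\begin{thm}\label{thm:tail}
Under \textup{(H)}, \textup{(C)} and \textup{(G)}, the following hold as $u\to\infty$.
\begin{enumerate}
\item[(a)] $a_{u+1}/a_u\to e^{-\alpha}$. Consequently $a_{u+i}/\bar a_u\to\nu_\alpha\{i\}$ for every $i\in\Z$.
\item[(b)] $\eta_{u+1}(\psi)-\eta_u(\psi)\to0$ for every continuous $\psi$ on $\bar\St$.
\item[(c)] Suppose $\eta_u\Rightarrow\eta$ along a sequence of levels. Along this sequence, for $m\ge0$ and bounded continuous $\Psi$,
\begin{multline}\label{eq:fdd}
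 \E_\pi\bigl[\Psi\bigl((X_j,f(X_j)-u)_{|j|\le m}\bigr)\bigm|f(X_0)=u\bigr]\\
 \longrightarrow\E_\eta\bigl[e^{\alpha T_m}\Psi\bigl((Y_{m+j},T_{m+j}-T_m)_{|j|\le m}\bigr)\bigr].
\end{multline}
In particular,
\begin{equation}\label{eq:eigen}
 \E_\eta[e^{\alpha T_1};\,Y_1\in\cdot\,]=\eta .
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
We first show that
\begin{equation}\label{eq:conc}
 u^{-1}\log a_u\to-\alpha,\qquad \eta_u\{z:z/u\text{ is at distance at least }\varepsilon\text{ from }\mathcal M\}\to0
\end{equation}
for each $\varepsilon>0$. Take $y\in\mathcal M$. Bounded changes in the coordinates of $\langle uy\rangle$ at which $y$ is positive produce a state of level $u$. Hence $a_u\ge e^{-\alpha u-o(u)}$. By \eqref{eq:cycle}, there is $H$ such that $\pi[|z|>Hu]\le e^{-(\alpha+1)u}$ for large $u$. There are $O(u^d)$ remaining states of level $u$. By Proposition~\ref{prop:V} and compactness, they satisfy $U(z)\ge\alpha u-o(u)$ uniformly. Those with $z/u$ at distance at least $\varepsilon$ from $\mathcal M$ satisfy the same bound with a constant larger than $\alpha$. This proves \eqref{eq:conc}.

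Next we match level $u$ with level $u+1$. Let $u$ be large and let $s$ be an integer in $[u/(4d),u/(2d)]$. If $f(z)\ge u$, the set $\{i\in I:z_i\ge s\}$ is nonempty. When $f$ is a sum, let $v^s(z)=\be_i$ for the first $i$ in this set. When $f$ is a maximum, let $v^s(z)$ be the sum of $\be_i$ over the set. The map $z\mapsto z+v^s(z)$ sends level $u$ into level $u+1$. It does not change the set, so it is injective. Its image contains every state of level $u+1$ with no coordinate equal to $s$. Each such level-$(u+1)$ state that is missed is therefore missed for at most $d$ values of $s$. Writing $\operatorname{av}_s$ for the average over $s$,
\begin{equation}\label{eq:match}
 \frac{a_{u+1}}{a_u}\bigl(\eta_{u+1}(\psi)+O(1/u)\bigr)
 =\operatorname{av}_s\sum_z\eta_u(z)\frac{\pi(z+v^s(z))}{\pi(z)}\,\psi(z+v^s(z)).
\end{equation}

Consider any sequence of triples $(u,s,z)$ with $f(z)=u\to\infty$, $z/u\to y\in\mathcal M$ and $v^s(z)=v$ constant. Then $v_i=0$ whenever $y_i=0$, and $f(y+tv)=1+t$ for small $|t|$. Therefore
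\[
 V(y+tv)\ge\alpha f(y+tv)=V(y)+\alpha t
\]
for small $t$ of either sign. In Proposition~\ref{prop:ratio} the lower bound is then at least $\alpha$ and the upper bound at most $\alpha$. So $\pi(z+v)/\pi(z)\to e^{-\alpha}$. Also $\psi(z+v)-\psi(z)\to0$, because each coordinate or gap changed by the shift tends to infinity.

The ratios in \eqref{eq:match} are bounded, by \eqref{eq:lip}. By \eqref{eq:conc} and compactness of $\mathcal M$, the right side of \eqref{eq:match} is thus $e^{-\alpha}\eta_u(\psi)+o(1)$. Taking $\psi=1$ gives (a), and then (b) follows.

For (c), condition on $f(X_{-m})=u-k$. The left side of \eqref{eq:fdd} equals
\[
 \sum_{|k|\le mL}\frac{a_{u-k}}{a_u}\,
 \E_{\eta_{u-k}}\bigl[\Psi\bigl((Y_{m+j},T_{m+j}-T_m)_{|j|\le m}\bigr);\,T_m=k\bigr].
\]
Apply (a), (b) and continuity in the initial state. Equation \eqref{eq:eigen} is the case where $m=1$ and $\Psi$ depends only on the state at time $0$.
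\end{proof}

The limits in \eqref{eq:fdd} are consistent in $m$. They extend the tail chain under $\P_\eta$ to a two-sided process $(Y_j,T_j)_{j\in\Z}$ with $T_0=0$.

\subsection{Duration of a cluster}

For nonreversible chains, geometric recurrence does not in general imply a Poincar\'e inequality. Here it does, because Proposition~\ref{prop:ratio} makes $\pi$ increase geometrically towards the origin from every distant state. For $g\in L^2(\pi)$ let
\[
 \mathcal E(g)=\langle g,g-Kg\rangle_\pi=\tfrac12\sum_{z,z'}\pi(z)K(z,z')(g(z)-g(z'))^2 .
\]

\begin{prop}\label{prop:gap}
There is $C$ such that $\operatorname{Var}_\pi g\le C\mathcal E(g)$ for all $g\in L^2(\pi)$. There is $\beta<1$ such that for all $A\subset\St$ and $j\ge0$,
\begin{equation}\label{eq:pair}
 \P_\pi[X_0\in A,\ X_j\in A]\le(2j+1)\,\pi(A)\,(\beta^j+\pi(A)).
\end{equation}
\end{prop}

\begin{proof}
Choose an integer $r$ with $\gamma r/L-\kappa d>\log(4(r+1)^d)$. We claim that each $z$ outside some finite set $F$ has a predecessor $z^-=z-v\in\St$, with $v\in\{0,\dots,r\}^d$, such that
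\begin{equation}\label{eq:pred}
 \pi(z^-)\ge4(r+1)^d\pi(z).
\end{equation}
Otherwise there are states $z_n$ with no predecessor, $|z_n|\to\infty$ and $z_n/|z_n|\to y$. Let $v=\lfloor ry\rfloor$. For $t>0$,
\[
 V(y+tv)\ge V((1+tr)y)-\kappa td\ge V(y)+t(\gamma r/L-\kappa d).
\]
Proposition~\ref{prop:ratio}, applied to $z_n-v$, shows that $z_n-v$ is a predecessor for large $n$. This proves the claim.

We may assume $g(o)=0$. By (C), join each $z\notin F$ to $z^-$ by a path of bounded length. Every edge $(w,w')$ of this path has $\pi(w)K(w,w')\ge c\pi(z)$, and each edge is used by a bounded number of paths. Hence $\sum_{z\notin F}\pi(z)(g(z)-g(z^-))^2\le C\mathcal E(g)$. A state is the predecessor of at most $(r+1)^d$ states, so \eqref{eq:pred} gives
\[
 \sum_{z\notin F}\pi(z)g(z)^2\le C\mathcal E(g)+2\sum_{z\notin F}\pi(z)g(z^-)^2\le C\mathcal E(g)+\tfrac12\|g\|_\pi^2 .
\]
Joining the states of $F$ to $o$ bounds $\sum_{z\in F}\pi(z)g(z)^2$ by $C\mathcal E(g)$. The Poincar\'e inequality follows.

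Let $\tilde K=(\mathrm{Id}+K)/2$. If $\pi(g)=0$, then $\|\tilde Kg\|_\pi^2\le\|g\|_\pi^2-\mathcal E(g)/2\le\beta\|g\|_\pi^2$ for some $\beta<1$. Thus $\langle\ind_A,\tilde K^{2j}\ind_A\rangle_\pi\le\pi(A)^2+\beta^j\pi(A)$. Entrywise, $\tilde K^{2j}\ge4^{-j}\binom{2j}jK^j\ge K^j/(2j+1)$, which gives \eqref{eq:pair}.
\end{proof}

Under $\P_\pi$, let $\mathcal J$ be the set of times in the cycle containing $0$. It starts with the last visit to $o$ at or before time $0$ and ends just before the next visit. Put
\[
 h_j(u)=\P_\pi[f(X_0)\ge u,\ f(X_j)\ge u,\ j\in\mathcal J].
\]
By stationarity $h_{-j}=h_j$. For $0\le j\le u^2$ use \eqref{eq:pair}. For $j>u^2$ use $h_j(u)\le\pi(o)\sum_{n\ge j}\P_o[\tau>n]\le Ce^{-\gamma j}$. Since $\bar a_u=e^{-\alpha u+o(u)}$, we obtain the anticlustering bound
\begin{equation}\label{eq:AC}
 \limsup_{u\to\infty}\frac1{\bar a_u}\sum_{|j|\ge m}h_j(u)\le2\sum_{j\ge m}(2j+1)\beta^j,\qquad m\ge0 .
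\end{equation}

\section{Point process convergence on the orthant}

\subsection{Cycle decomposition}

Let $S_0<S_1<\cdots$ be the times of the visits to $o$. They cut the path into i.i.d.\ cycles of mean length $q=\E_o\tau=1/\pi(o)$. Define
\[
 c_u=\P_o\Bigl[\max_{0\le j<\tau}f(X_j)\ge u\Bigr],\qquad \theta_u=\frac{c_u}{q\,\bar a_u}.
\]
Thus $1/\theta_u$ is the mean number of exceedances in a cycle that reaches $u$. The \emph{extremal index} is $\lim\theta_u$, when this limit exists.

As in \cite{BPS}, we anchor a cluster at its first maximum. For a limit point $\eta$ of $\{\eta_u\}$, put
\[
 B=\{T_j<0\text{ for }j<0,\ T_j\le0\text{ for }j>0\},\qquad\theta(\eta)=\P_\eta[B],
\]
and let $Q=(Q(j))_{j\in\Z}$ have the law of $(T_j)_{j\in\Z}$ given $B$.

\begin{prop}\label{prop:cycle}
\textup{(a)} We have $\liminf\theta_u>0$ and $c_{u+1}/c_u\to e^{-\alpha}$.

\textup{(b)} Suppose $\eta_u\Rightarrow\eta$ along a sequence of levels. Then $T_j\to-\infty$ almost surely as $|j|\to\infty$, and along the sequence,
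\begin{equation}\label{eq:theta}
 \theta_u\to\theta(\eta)=\E_\eta\Bigl(1-\sup_{j\ge1}e^{\alpha T_j}\Bigr)_+>0 .
\end{equation}
Moreover, if $g:\Z\to[0,\infty)$ vanishes below some level, then
\begin{equation}\label{eq:lap}
 \frac1{c_u}\E_o\Bigl[1-e^{-\sum_{j<\tau}g(f(X_j)-u)}\Bigr]
 \longrightarrow\sum_i\nu_\alpha\{i\}\,\E\Bigl[1-e^{-\sum_jg(i+Q(j))}\Bigr].
\end{equation}
\end{prop}

\begin{proof}
Let $Z_u=\#\{0\le j<\tau:f(X_j)\ge u\}$. The cycle formula gives $\E_oZ_u=q\bar a_u$ and $\E_oZ_u^2=q\sum_jh_j(u)$. The latter is $O(\bar a_u)$ by \eqref{eq:AC}. Since $c_u\ge(\E_oZ_u)^2/\E_oZ_u^2$, we get $\liminf\theta_u>0$.

Now work along a sequence as in (b). Fix $i\in\Z$ and $k\ge0$, and condition the stationary chain on $f(X_0)=u+i$. Consider the finite random set
\[
 \{(j,f(X_j)-f(X_0)):j\in\mathcal J,\ f(X_j)-f(X_0)\ge-k\}.
\]
For fixed $m$ and large $u$ we have $[-m,m]\subset\mathcal J$, since jumps are bounded. By Theorem~\ref{thm:tail}(b) and (c), the part of the set with $|j|\le m$ converges in law. The remainder is nonempty with probability at most $\sum_{|j|>m}h_j(u+i-k)/a_{u+i}$. By \eqref{eq:AC} and Theorem~\ref{thm:tail}(a), the upper limit of this bound tends to $0$ as $m\to\infty$. Hence $\{(j,T_j):T_j\ge-k\}$ is almost surely finite, and it is the limit of our set in total variation.

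Let $F$ be a bounded functional of a cycle. Splitting according to the value and the first time of the cycle maximum gives
\[
 \frac{\E_oF}{q\bar a_u}=\sum_i\frac{a_{u+i}}{\bar a_u}\,
 \E_\pi\bigl[F;\ 0\text{ is the first maximum in }\mathcal J\bigm|f(X_0)=u+i\bigr],
\]
where on the right $F$ is evaluated on the cycle containing $0$. Take $F=\ind\{Z_u>0\}$, or the functional on the left of \eqref{eq:lap}. In both cases the sum runs over a half-line bounded below, and $a_{u+i}/\bar a_u\le Ce^{-\alpha i/2}$ there by Theorem~\ref{thm:tail}(a). So we may pass to the limit term by term. The first choice gives $\theta_u\to\P_\eta[B]$, and the second gives \eqref{eq:lap}. Splitting $\{Z_u>0\}$ at the last exceedance instead gives
\[
 \theta_u\to\sum_{i\ge0}\nu_\alpha\{i\}\P_\eta\Bigl[i+\sup_{j\ge1}T_j<0\Bigr],
\]
which is the expectation in \eqref{eq:theta}.

Finally, every sequence of levels has a subsequence along which $\eta_u$ converges, and $\eta_{u+1}$ has the same limit. Hence $\theta_{u+1}/\theta_u\to1$ along all levels. Together with Theorem~\ref{thm:tail}(a), this gives $c_{u+1}/c_u\to e^{-\alpha}$.
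\end{proof}

The second moment bound makes the laws of $Z_u$ given $Z_u>0$ uniformly integrable. So the limiting cluster size has mean $1/\theta(\eta)$.

\subsection{Maxima and exceedance point processes}

Let $M_n=\max_{0\le j\le n}f(X_j)$. Cycles that reach $u$ occur on the time scale $t_u=q/c_u$, and we define
\[
 N_u=\sum_{j\ge0}\epsilon_{(j/t_u,\ f(X_j)-u)}
\]
on $[0,\infty)\times(\Z\cup\{+\infty\})$.

\begin{thm}\label{thm:main}
Let $\bX$ satisfy \textup{(H)}, \textup{(C)} and \textup{(G)}, with any initial distribution. Let $f$ be given by \eqref{eq:f} and unbounded on $\St$, and let $\alpha$ be given by \eqref{eq:alpha}.
\begin{enumerate}
\item[(a)] There are real numbers $b_n\sim\alpha^{-1}\log n$ such that
\[
 \sup_{u\in\Z}\Bigl|\P[M_n<u]-\exp\bigl(-e^{-\alpha(u-b_n)}\bigr)\Bigr|\longrightarrow0 .
\]
\item[(b)] Every sequence of levels tending to infinity has a subsequence along which $\eta_u$ converges. Whenever $\eta_u\Rightarrow\eta$,
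\[
 N_u\Rightarrow\sum_k\sum_{j\in\Z}\epsilon_{(s_k,\ i_k+Q_k(j))},
\]
where $\sum_k\epsilon_{(s_k,i_k)}$ is $\mathrm{PRM}(\mathrm{Leb}\times\nu_\alpha)$ and the $Q_k$ are i.i.d.\ copies of $Q$, independent of it.
\end{enumerate}
\end{thm}

The Poisson process of peaks $(s_k,i_k)$ is the same for all subsequences. Only the shape of the cluster below each peak depends on $\eta$.

\begin{proof}
(a) Let $u_n=\min\{u\ge0:nc_u\le q\}$ and $b_n=u_n+\alpha^{-1}\log(nc_{u_n}/q)$. By Proposition~\ref{prop:cycle}(a), $b_n-u_n$ is bounded and $u_n\sim\alpha^{-1}\log n$. For each fixed $i$ it also gives
\begin{equation}\label{eq:bn}
 nc_{u_n+i}/q=e^{-\alpha(u_n+i-b_n)}+o(1).
\end{equation}
Since $S_l/l\to q$ almost surely, for every $\varepsilon>0$ we have $S_{\lfloor(1-\varepsilon)n/q\rfloor}\le n<S_{\lceil(1+\varepsilon)n/q\rceil}$ with probability tending to one. The path before $S_0$ stays below $u_n+i$ with probability tending to one. Independence of the cycles now gives
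\[
 \P[M_n<u_n+i]=\exp(-nc_{u_n+i}/q)+o(1).
\]
Both functions compared in (a) are monotone in $u$, so \eqref{eq:bn} yields uniform convergence.

(b) The first assertion is compactness of $\bar\St$. Let $g\ge0$ be continuous with support in $[0,R]\times[-k,\infty]$. Put $n_u=\lceil(R+1)/c_u\rceil$ and
\[
 \Xi_l(s)=\sum_{S_l\le j<S_{l+1}}g(s,f(X_j)-u).
\]
By the strong law, $\max_{l\le n_u+1}|S_l/t_u-lc_u|\to0$ almost surely. Thus, for large $u$, neither the times before $S_0$ nor the cycles with $l>n_u$ contribute to $N_u(g)$. The number of exceedances of $u-k$ in the remaining cycles has mean $(n_u+1)q\bar a_{u-k}$, which is bounded by Proposition~\ref{prop:cycle}(a). Uniform continuity of $g$ therefore gives
\[
 N_u(g)-\sum_{l=0}^{n_u}\Xi_l(lc_u)\to0\qquad\text{in probability}.
\]

Set $\phi_u(s)=c_u^{-1}\E[1-e^{-\Xi_0(s)}]$. These functions vanish for $s>R$ and satisfy
\[
 |\phi_u(s)-\phi_u(s')|\le\frac{q\bar a_{u-k}}{c_u}\sup_i|g(s,i)-g(s',i)| .
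\]
So they are uniformly bounded and equicontinuous. By \eqref{eq:lap} they converge uniformly to
\[
 \phi(s)=\sum_i\nu_\alpha\{i\}\E\bigl[1-e^{-\sum_jg(s,i+Q(j))}\bigr].
\]
By independence of the cycles,
\[
 \E e^{-N_u(g)}=\prod_{l=0}^{n_u}\bigl(1-c_u\phi_u(lc_u)\bigr)+o(1)\longrightarrow\exp\Bigl(-\int_0^\infty\phi(s)\,ds\Bigr).
\]
This is the Laplace functional of the stated limit. That limit is a Radon measure, because $Q\le0$ and $Q(j)\to-\infty$ as $|j|\to\infty$.
\end{proof}

\subsection{Discussion of conditions}

Condition (H) can be read off a model. Condition (C) says that any one queue can be changed by one customer in a bounded number of steps. It excludes some disciplines, such as strict priority and joining the shortest queue, and our results do not cover those. We now check all three conditions for the standard single-class network.

\subsubsection{Generalized Jackson networks}

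Consider $d$ single-server stations with a routing matrix $P$ of spectral radius less than one. Station $i$ has phase-type service times of mean $1/\mu_i$. It receives a renewal stream of rate $\lambda_i^0$ with phase-type interarrival times, where $\lambda_i^0=0$ means that there is no stream. All arrival, service and routing variables are independent, and unreachable phases are deleted. Let $\lambda=(\mathrm{Id}-P^\top)^{-1}\lambda^0$. The state consists of the queue lengths and the phases of all clocks, with a dummy service phase at idle stations. Let $\bX$ be the chain obtained by uniformization.

\begin{prop}\label{prop:GJN}
If $0<\lambda_i<\mu_i$ for all $i$, then $\bX$ satisfies \textup{(H)}, \textup{(C)} and \textup{(G)}. Hence Theorems~\ref{thm:tail} and~\ref{thm:main} apply to each queue, to the total population and to the longest queue.
\end{prop}

\begin{proof}
Condition (H) holds with $L=2$.

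For (C), it suffices to connect $(x,\sigma)$ to $(x',\sigma')$ in a bounded number of steps when $|x-x'|\le1$. With positive probability the clocks run one at a time, in any order we prescribe. Each station lies on a route from an external stream to the exit. Moving one customer along part of such a route changes $x$ into $x'$. Next send a bounded number of customers through the network, so that every stream fires and every station completes a service. At each restart, choose an initial phase from which the phase prescribed by $\sigma'$ is reachable. Finally, advance the running clocks to their prescribed phases.

For (G), let $r_i^a$ and $r_i^s$ be the mean residual interarrival and service times given the phases. Set $r_i^s=1/\mu_i$ at an idle station, and $r_i^a=0$ if there is no stream. Let $h_i^a$ and $h_i^s$ be the current rates of external arrival and of service completion. The generator $\mathcal A$ of the network satisfies
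\[
 \mathcal Ax=h^a-(\mathrm{Id}-P^\top)h^s,\quad
 \mathcal A(\lambda^0_ir_i^a)=h^a_i-\lambda^0_i,\quad
 \mathcal A(\mu_ir_i^s)=h_i^s-\mu_i\ind\{x_i>0\}.
\]
Hence the vector $W=(\mathrm{Id}-P^\top)^{-1}(x_i-\lambda_i^0r_i^a)_i+(\mu_ir_i^s)_i$ has
\[
 \mathcal AW_i=\lambda_i-\mu_i\ind\{x_i>0\}.
\]
It has bounded jumps and differs from $w=(\mathrm{Id}-P^\top)^{-1}x$ by a bounded amount.

Let $\xi=(\mathrm{Id}-P^\top)^{-1}(1,\dots,1)^\top$ and $m=\max_iw_i/\xi_i$. Then $m\to\infty$ as $|x|\to\infty$. If $x_i=0$, then
\[
 w_i=(P^\top w)_i\le m(P^\top\xi)_i=m(\xi_i-1).
\]
So in $\mathcal V=\sum_i\exp(\varepsilon W_i/\xi_i)$, the terms with $x_i=0$ are $o(\mathcal V)$, and one step multiplies them by a bounded factor. For small $\varepsilon>0$, each term with $x_i>0$ decreases in mean by a fixed factor, since $\lambda_i<\mu_i$. Thus $K\mathcal V\le\rho\mathcal V$ outside a finite set, with $\rho<1$. For an irreducible countable chain this drift condition gives an exponential moment of the return time to any state \cite[Chapter~15]{MT}.
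\end{proof}

By \eqref{eq:bn}, $b_{n'}-b_n\to0$ when $n'/n\to1$. So Theorem~\ref{thm:main}(a) also holds for the maximum of the network over the time interval $[0,t]$, with $n$ equal to the integer part of $t$ times the uniformization rate.

\subsubsection{Cases where the tail chain is unique}

Let $f$ be a sum. By \eqref{eq:conc}, any coordinate that is positive throughout $\mathcal M$ is infinite under every limit point $\eta$. If only one probability with this property solves \eqref{eq:eigen}, then $N_u$ and $\theta_u$ converge along all levels.

This is the case when $\mathcal M\subset(0,\infty)^d$. Then $\eta$ is a law on the phases alone, and \eqref{eq:eigen} makes it a left eigenvector of a finite nonnegative matrix. The matrix is irreducible by (C), applied far from the boundary, so the Perron--Frobenius theorem determines $\eta$.

\subsection{A chain with no extremal index}\label{sec:example}

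In general, neither the subsequence in Theorem~\ref{thm:main}(b) nor the ratio form of Theorem~\ref{thm:tail}(a) can be dispensed with. The most likely route to a high level may be a spiral, so that the face on which a level is reached keeps changing with the level.

\begin{prop}
There is a chain in $\Z_+^3$ satisfying \textup{(H)}, \textup{(C)} and \textup{(G)} for which, with $f(x)=|x|$, the sequence $\theta_u$ has no limit. In this example $e^{\alpha u}a_u$ stays between two positive constants and does not converge.
\end{prop}

\begin{proof}
Index the coordinates modulo $3$, and let $\St=\{x\in\Z_+^3:x_0x_1x_2=0\}$ and $o=0$. Each $x\ne0$ has a unique \emph{active} index $k=k(x)$ with $x_k\ge1$ and $x_{k-1}=0$. Fix a large integer $N$. The kernel $K_0$ sends $0$ to $N\be_0$, and moves $x\ne0$ to
\[
\begin{array}{lll}
 x+\be_{k+1}&\text{with probability }1/5&\text{(arrival)},\\
 x-\be_k&\text{with probability }1/2&\text{(departure)},\\
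 x+\be_k-\be_{k+1}&\text{with probability }1/10,\text{ if }x_{k+1}>0&\text{(transfer)},\\
 x+\be_{k-1}-\be_k&\text{with probability }1/40,\text{ if }x_{k+1}=0&\text{(transfer)}.
\end{array}
\]
Otherwise the state is unchanged. Let $K(x,\cdot)=(K_0(x,\cdot)+\epsilon_x)/2$ when $k(x)=0$, and $K=K_0$ elsewhere.

Condition (H) is clear, and (G) holds because $f$ has uniformly negative drift away from $0$. Every unit move within $\St$ is a composition of a bounded number of allowed moves. Indeed, $+\be_k$ is an arrival followed by a transfer, $-\be_{k+1}$ is a transfer followed by a departure, and $+\be_{k-1}$ is $+\be_k$ followed by a transfer. From $0$, use the jump to $N\be_0$, then departures and transfers. Any $x,x'\in\St$ are joined by $|x-x'|$ unit moves through their coordinatewise minimum, so (C) holds.

Under $K_0$, the level $f$ is a lazy simple random walk away from $0$, and $K$ is a time change of $K_0$. The gambler's ruin formula gives $c_u\sim C(2/5)^u$, so $e^{-\alpha}=2/5$. Let $\pi_0$ be the stationary law of $K_0$. Then $\pi_0[f=u]$ is proportional to $(2/5)^u$ for $u\ge N$, and $\pi(x)$ is proportional to $\pi_0(x)(1+\ind\{k(x)=0\})$. With $p_u=\pi_0[k=0\mid f=u]$, and using Theorem~\ref{thm:tail}(a), we get
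\[
 a_u=C'(2/5)^u(1+p_u),\qquad\theta_u\sim\frac{C''}{1+p_u}.
\]
It remains to show that $p_u$ does not converge.

Let $\P^*$ be the law of the chain obtained from $K_0$ by exchanging the probabilities $1/5$ and $1/2$, started at $N\be_0$ and stopped at $0$. A path from $N\be_0$ to level $u$ that avoids $0$ has $K_0$-probability $(2/5)^{u-N}$ times its $\P^*$-probability. If $\ell_u$ is the number of visits to level $u$, the cycle formula gives
\begin{equation}\label{eq:pu}
 p_u=\frac{\E^*\#\{n:f(X_n)=u,\ k(X_n)=0\}}{\E^*\ell_u}.
\end{equation}
Each visit to a positive level is the last with probability at least $3/10$. Hence $\E^*\ell_u$ and $\E^*\ell_u^2$ are bounded uniformly in $u\ge1$ and $N$. Also $\E^*\ell_u\ge3/5$ for $u\ge N$.

Lift $k(X_n)$ to an integer $G_n$, with $G_0=0$ and steps in $\{-1,0,1\}$. Put
\[
 \Phi_n=4^{-G_n}(x_k+x_{k+1}/4),\qquad x=X_n,\ k=k(x),
\]
with $\Phi_n=0$ if $X_n=0$. In units of $4^{-G_n}$, the four moves change $\Phi$ by $1/4$, $-1$, $3/4$ and $3$. Either transfer contributes $3/40$ to the mean change, and $1/8-1/5+3/40=0$. So $\Phi$ is a $\P^*$-martingale with $\Phi_0=N$. Away from $0$,
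\begin{equation}\label{eq:G}
 4^{G_n}\le f(X_n)/\Phi_n<4^{G_n+1}.
\end{equation}

Let $\zeta$ be the first time that $|\Phi_n-N|\ge N/2$ or $f(X_n)\le N/2$. For $n<\zeta$, \eqref{eq:G} gives $|\Phi_{n+1}-\Phi_n|\le18N/f(X_n)$. Therefore
\[
 \sup_n\E^*(\Phi_{n\wedge\zeta}-N)^2\le\sum_{u>N/2}(18N/u)^2\,\E^*\ell_u\le CN,
\]
with $C$ independent of $N$. By Doob's inequality and gambler's ruin, $\P^*[\zeta<\infty]\le4C/N+(2/5)^{N/2}$. By Cauchy--Schwarz, we can fix $N$ so large that $\E^*[\ell_u;\zeta<\infty]\le\frac13\E^*\ell_u$ for all $u\ge N$.

On $\{\zeta=\infty\}$, \eqref{eq:G} forces $G_n=j$ at every visit to the level $u=2N4^j$. By \eqref{eq:pu}, $p_u\ge2/3$ when $3$ divides $j$, and $p_u\le1/3$ otherwise.
\end{proof}

Since the limiting cluster size has mean $1/\theta(\eta)$, the processes $N_u$ do not converge in this example. The maxima still satisfy Theorem~\ref{thm:main}(a).

\section{Proof of Proposition~\ref{prop:V}}\label{sec:V}

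For $y\in\cone$ define $V(y)=\liminf_{s\to\infty}U(\langle sy\rangle)/s$. This function is positively homogeneous. It is finite and $\kappa$-Lipschitz by \eqref{eq:lip}, and $V(y)\ge\gamma|y|/L$ by \eqref{eq:cycle}. Again by \eqref{eq:lip}, it suffices to prove that for $y\ne0$,
\begin{equation}\label{eq:goal}
 \limsup_{s\to\infty}U(\langle sy\rangle)/s\le V(y),
\end{equation}
and both the lower and the upper limit may be computed along the multiples of any fixed positive integer. We find a likely path at one scale, cut it into pieces, and repeat each piece many times.

\medskip\noindent
\emph{Step 1: a limiting path.} Restrict to a sequence of integers $n$ along which $U(\langle ny\rangle)/n\to V(y)$. Choose $H$ with $\gamma H>V(y)+1$. In \eqref{eq:cycle} with $z=\langle ny\rangle$, the terms with $r>Hn$ are negligible. So there are $r_n\le Hn$ with
\[
 \P_o[X_{r_n}=\langle ny\rangle]\ge e^{-nV(y)-o(n)},
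\]
and necessarily $r_n\to\infty$. Let $\omega_n:[0,1]\to\R_+^d$ interpolate the values $\omega_n(j/r_n)=X_j/n$ linearly. For large $n$ it lies in the set of $LH$-Lipschitz paths with $|\omega(0)|\le1$, which is compact in the uniform norm. Hence this set contains a path $\varphi$ such that for every $\rho>0$,
\begin{equation}\label{eq:tube}
 \limsup_n\frac1n\log\P_o\bigl[X_{r_n}=\langle ny\rangle,\ \|\omega_n-\varphi\|<\rho\bigr]\ge-V(y).
\end{equation}
Otherwise finitely many balls, each with a smaller exponent, would cover the set.

\medskip\noindent
\emph{Step 2: cutting the path.} Divide $[0,1]$ into the closed intervals $I_j=[(j-1)/J,j/J]$, $1\le j\le J$. Let $\Lambda_j$ be the set of $i$ such that $\varphi_i>0$ throughout $I_j$. If $i\notin\Lambda_j$, then $\varphi_i$ vanishes somewhere in $I_j$ and is at most $LH/J$ on $I_j$. Consequently
\[
 D_J:=\sum_j\sum_{i\notin\Lambda_j}\Bigl(\varphi_i\bigl(\tfrac{j-1}J\bigr)+\varphi_i\bigl(\tfrac jJ\bigr)\Bigr)
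 \le\sum_i\int_0^1|\varphi_i'|\,\ind\{\varphi_i\le LH/J\}\,ds .
\]
The right side tends to $0$ as $J\to\infty$, because $\varphi_i'=0$ almost everywhere on $\{\varphi_i=0\}$.

Given $\varepsilon>0$, fix $J$ with $D_J<\varepsilon$. Then fix $\rho<\varepsilon/J$ such that $\varphi_i>3\rho$ on $I_j$ whenever $i\in\Lambda_j$. Put $n_j=\lfloor jr_n/J\rfloor$. For large $n$, on the event in \eqref{eq:tube}, we have $|X_{n_j}/n-\varphi(j/J)|<2\rho$, and the coordinates in $\Lambda_j$ are at least $L$ at all times in $[n_{j-1},n_j]$.

The vector $(X_{n_0},\dots,X_{n_J})$ takes a number of values polynomial in $n$. By \eqref{eq:tube} and the Markov property, there are arbitrarily large $n$ and states $z^0=o,z^1,\dots,z^J=\langle ny\rangle$ such that
\begin{equation}\label{eq:pieces}
 |z^j/n-\varphi(j/J)|<2\rho,\qquad\prod_{j=1}^Jp_j\ge e^{-n(V(y)+\varepsilon)}.
\end{equation}
Here $p_j$ is the probability of going from $z^{j-1}$ to $z^j$ in $n_j-n_{j-1}$ steps while the coordinates in $\Lambda_j$ stay at least $L$. Fix such an $n$ with $\varepsilon n>J+C_1$, where $C_1=|o|+2dL+1$. The numbers $m_j=\sum_{i\notin\Lambda_j}(z_i^{j-1}+z_i^j)$ satisfy
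\[
 \sum_jm_j\le n(D_J+4\rho J)\le5\varepsilon n .
\]
By (H), the paths counted by $p_j$ keep their probabilities when translated by any $w\in\Z_+^d$ supported in $\Lambda_j$. For such $w$, stationarity gives
\begin{equation}\label{eq:translate}
 U(z^j+w)\le U(z^{j-1}+w)-\log p_j .
\end{equation}

\medskip\noindent
\emph{Step 3: repeating the pieces.} Let $k\ge1$. For $0\le l<k$, let $w_{j,l}$ equal $(k-1-l)z^{j-1}+lz^j$ on $\Lambda_j$ and vanish elsewhere. Piece $(j,l)$ runs from $z^{j-1}+w_{j,l}$ to $z^j+w_{j,l}$. Arrange the pieces in lexicographic order.

The end of piece $(j,l)$ and the start of piece $(j,l+1)$ agree on $\Lambda_j$, so their distance is at most $m_j+1$. Piece $(j,0)$ starts within $km_j$ of $kz^{j-1}$, and piece $(j,k-1)$ ends within $km_j$ of $kz^j$, in the phase in which piece $(j+1,0)$ starts. Now add the distance from $o$ to the first piece and from the last piece to $\langle kny\rangle$. The total length of all these connections is at most
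\[
 k\Bigl(3\sum_jm_j+J+C_1\Bigr)\le16\varepsilon kn .
\]
Apply \eqref{eq:translate} along the pieces and \eqref{eq:lip} along the connections. With \eqref{eq:pieces}, this yields
\[
 U(\langle kny\rangle)\le U(o)+kn\bigl(V(y)+\varepsilon+16\kappa\varepsilon\bigr).
\]
Letting $k\to\infty$ and then $\varepsilon\downarrow0$ proves \eqref{eq:goal}.\qed

\begin{thebibliography}{99}\small

\bibitem{Anderson} Anderson, C.W. (1970). Extreme value theory for a class of discrete distributions with applications to some stochastic processes. \emph{J. Appl. Probab.} \textbf{7} 99--113.

\bibitem{Asmussen} Asmussen, S. (1998). Extreme value theory for queues via cycle maxima. \emph{Extremes} \textbf{1} 137--168.

\bibitem{BPS} Basrak, B., Planini\'c, H. and Soulier, P. (2018). An invariance principle for sums and record times of regularly varying stationary sequences. \emph{Probab. Theory Related Fields} \textbf{172} 869--914.

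\bibitem{BS} Basrak, B. and Segers, J. (2009). Regularly varying multivariate time series. \emph{Stochastic Process. Appl.} \textbf{119} 1055--1080.

\bibitem{BW} Berger, A.W. and Whitt, W. (1995). Maximum values in queueing processes. \emph{Probab. Engrg. Inform. Sci.} \textbf{9} 375--409.

\bibitem{BM} Borovkov, A.A. and Mogul'skii, A.A. (2001). Large deviations for Markov chains in the positive quadrant. \emph{Russian Math. Surveys} \textbf{56} 803--916.

\bibitem{DE} Dupuis, P. and Ellis, R.S. (1995). The large deviation principle for a general class of queueing systems. I. \emph{Trans. Amer. Math. Soc.} \textbf{347} 2689--2751.

\bibitem{FM} Foley, R.D. and McDonald, D.R. (2005). Bridges and networks: exact asymptotics. \emph{Ann. Appl. Probab.} \textbf{15} 542--586.

\bibitem{GK} Glasserman, P. and Kou, S.-G. (1995). Limits of first passage times to rare sets in regenerative processes. \emph{Ann. Appl. Probab.} \textbf{5} 424--445.

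\bibitem{Iglehart} Iglehart, D.L. (1972). Extreme values in the $GI/G/1$ queue. \emph{Ann. Math. Statist.} \textbf{43} 627--635.

\bibitem{IR05} Ignatiouk-Robert, I. (2005). Large deviations for processes with discontinuous statistics. \emph{Ann. Probab.} \textbf{33} 1479--1508.

\bibitem{IR08} Ignatiouk-Robert, I. (2008). Martin boundary of a killed random walk on a half-space. \emph{J. Theoret. Probab.} \textbf{21} 35--68.

\bibitem{IR10} Ignatiouk-Robert, I. (2010). Martin boundary of a reflected random walk on a half-space. \emph{Probab. Theory Related Fields} \textbf{148} 197--245.

\bibitem{JS} Janssen, A. and Segers, J. (2014). Markov tail chains. \emph{J. Appl. Probab.} \textbf{51} 1133--1153.

\bibitem{Kesten} Kesten, H. (1963). On the number of self-avoiding walks. \emph{J. Math. Phys.} \textbf{4} 960--969.

\bibitem{KM} Kobayashi, M. and Miyazawa, M. (2014). Tail asymptotics of the stationary distribution of a two-dimensional reflecting random walk with unbounded upward jumps. \emph{Adv. in Appl. Probab.} \textbf{46} 365--399.

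\bibitem{KSW} Kulik, R., Soulier, P. and Wintenberger, O. (2019). The tail empirical process of regularly varying functions of geometrically ergodic Markov chains. \emph{Stochastic Process. Appl.} \textbf{129} 4209--4238.

\bibitem{McDonald} McDonald, D.R. (1999). Asymptotics of first passage times for random walk in an orthant. \emph{Ann. Appl. Probab.} \textbf{9} 110--145.

\bibitem{MT} Meyn, S. and Tweedie, R.L. (2009). \emph{Markov Chains and Stochastic Stability}, 2nd ed. Cambridge Univ. Press.

\bibitem{MW} Mikosch, T. and Wintenberger, O. (2014). The cluster index of regularly varying sequences with applications to limit theory for functions of multivariate Markov chains. \emph{Probab. Theory Related Fields} \textbf{159} 157--196.

\bibitem{Miyazawa11} Miyazawa, M. (2011). Light tail asymptotics in multidimensional reflecting processes for queueing networks. \emph{TOP} \textbf{19} 233--299.

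\bibitem{Miyazawa17} Miyazawa, M. (2017). Martingale approach for tail asymptotic problems in the generalized Jackson network. \emph{Probab. Math. Statist.} \textbf{37}, no.~2. arXiv:1701.06252.

\bibitem{Perfekt94} Perfekt, R. (1994). Extremal behaviour of stationary Markov chains with applications. \emph{Ann. Appl. Probab.} \textbf{4} 529--548.

\bibitem{Perfekt97} Perfekt, R. (1997). Extreme value theory for a class of Markov chains with values in $\R^d$. \emph{Adv. in Appl. Probab.} \textbf{29} 138--164.

\bibitem{Puhalskii} Puhalskii, A.A. (2026). Large deviations, optimal trajectories and conservation of momenta in generalised Jackson networks. arXiv:2611.12283.

\bibitem{Resnick} Resnick, S.I. (1987). \emph{Extreme Values, Regular Variation, and Point Processes}. Springer.

\bibitem{RZ} Resnick, S.I. and Zeber, D. (2013). Clustering of Markov chain exceedances. \emph{Bernoulli} \textbf{19} 1419--1448.

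\bibitem{Rootzen} Rootz\'en, H. (1988). Maxima and exceedances of stationary Markov chains. \emph{Adv. in Appl. Probab.} \textbf{20} 371--390.

\bibitem{Smith} Smith, R.L. (1992). The extremal index for a Markov chain. \emph{J. Appl. Probab.} \textbf{29} 37--45.

\end{thebibliography}
\end{document}
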